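# Universality for potential-theoretic ensembles from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Sinclair–Yattselev boundary universality theorem. It uses no asymptotics of orthogonal or Faber polynomials. The main observation is that, for any $C^1$ extension of the exterior conformal map $\Phi$ to the plane, the functions $\Phi^n\partial\Phi$ are exactly biorthogonal to the Faber polynomials, for all the weights at once. The proof also removes both smoothness restrictions of the original theorem. As a complement, the same identities give the Sinclair–Yattselev asymptotics of the orthogonal polynomials with better error terms.

## 1. The theorem

### Setting

Let $T$ be a Jordan curve with interior $D$ and exterior $O$. Let $\Phi:O\to\{|w|>1\}$ be conformal, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and put $\phi=\Phi^{-1}$. By Carathéodory's theorem, $\phi$ extends to a homeomorphism of $\{|w|\ge1\}$ onto $\overline O$. We assume only:

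**(H)** $\phi'$ extends continuously and without zeros to $\{|w|\ge 1\}$.

The curve is of class $C^{p+1,\alpha}$, with $p\ge0$ an integer and $0<\alpha<1$, if its arclength parametrization has an $\alpha$-Hölder derivative of order $p+1$. The Kellogg–Warschawski theorem [P, Theorems 3.5 and 3.6] says that every such curve satisfies (H), and that $\phi^{(p+1)}$ is then $\alpha$-Hölder up to the unit circle. Every Dini-smooth curve also satisfies (H).

Let $\mathcal P_N$ be the space of polynomials of degree less than $N$, and let $N<s\le\infty$. Put $W=1$ on $\overline D$ and $W=|\Phi|^{-2s}$ on $O$. This is the weight $P_K^{-2s}$ of [SY], with $K=\overline D$. Set
$$\langle f,g\rangle=\int_{\mathbb C}f\bar g\,W\,dA,\qquad \|f\|^2=\langle f,f\rangle .$$
Let $\pi_{n,s}$ be the orthonormal polynomials, with leading coefficients $\varkappa_{n,s}>0$. The reproducing kernel of $\mathcal P_N$ and its weighted version are
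$$K_{N,s}(u,v)=\sum_{n<N}\pi_{n,s}(u)\overline{\pi_{n,s}(v)},\qquad \widetilde K_{N,s}(u,v)=\sqrt{W(u)W(v)}\,K_{N,s}(u,v).$$
For $z\in T$ write $\tau(a,z)=a\Phi'(z)\overline{\Phi(z)}$. For $\ell\in[0,1]$ define the entire functions
$$H_0(\lambda)=2\,\frac{e^\lambda(\lambda-1)+1}{\lambda^2},\qquad H_1(\lambda)=6\,\frac{e^\lambda(\lambda-2)+\lambda+2}{\lambda^3},\qquad H_\ell=\frac{(3-3\ell)H_0+\ell H_1}{3-2\ell}.$$

**Theorem 1.** *Assume* (H), *and write $\lambda=\tau(a,z)+\overline{\tau(b,z)}$. As $N\to\infty$,*
$$\frac1{N^2}K_{N,s}\Big(z+\frac aN,z+\frac bN\Big)=\frac{|\Phi'(z)|^2}{\pi}\int_0^1t\Big(1-\frac Ns\,t\Big)e^{\lambda t}\,dt+o(1),\tag{1}$$
*uniformly for $s\in(N,\infty]$, $z\in T$, and $a,b$ in compact subsets of $\mathbb C$. If $N/s\to\ell\in[0,1]$, the following limits hold with the same uniformity in $z,a,b$.*

(i) *For every $\ell$,*
$$\frac{K_{N,s}(z+a/N,\,z+b/N)}{K_{N,s}(z,z)}\to H_\ell(\lambda).$$

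(ii) *If $\ell>0$ and $\omega(a,z)=\exp\big(-(\operatorname{Re}\tau(a,z))_+/\ell\big)$, then*
$$\frac{\widetilde K_{N,s}(z+a/N,\,z+b/N)}{\widetilde K_{N,s}(z,z)}\to\omega(a,z)\,\omega(b,z)\,H_\ell(\lambda).$$

(iii) *If $\ell=0$, put $\sigma=\max\{\operatorname{Re}\tau(a,z),\operatorname{Re}\tau(b,z)\}$ and fix any $\delta>0$. The ratio in* (ii) *tends to $H_0(\lambda)$ on $\{\sigma\le-\delta\}$ and to $0$ on $\{\sigma\ge\delta\}$.*

**Remark on (iii).** The statement printed in [SY] assigns the limit $0$ also to the tangential case $\sigma=0$, although a remark there notes that this case is exceptional. It has to be excluded. At $a=b=0$ the ratio is identically $1$. For the unit disk with $z=1$, $a=b=i$ and $s=xN^2$, the ratio tends to $e^{-x}$, so there is no universal limit. Convergence also cannot be uniform up to $\sigma=0$, because the ratios are continuous and the limit jumps there.

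### Previous results

For $s=\infty$, the universality limit is due to Lubinsky [L]. The asymptotics of $\pi_{n,\infty}$ are due to Carleman [C] and Suetin [Su].

Statements (i)–(iii) are the main theorem of Sinclair and Yattselev [SY, Theorem 5]. They assume that $N\le\lfloor s-1\rfloor$ and that $T$ is analytic or $C^{p+1,\alpha}$ with $p+\alpha>1/2$. When $\ell=1$ they also require $p>0$. Their proof first obtains asymptotics of $\pi_{n,s}$, using Suetin's estimates for Faber polynomials, convergence and positivity of infinite determinants, and bounds on minors. It then sums the asymptotics and crosses $T$ by a normal family argument. I know of no other proof in this generality.

Three later methods treat neighbouring problems.

- Beckermann and Stylianopoulos [BS] replace determinants by the Grunsky matrix when $s=\infty$. They use the strict Grunsky inequality and decay estimates for that matrix, and obtain asymptotics on compact subsets of $O$.
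- Cronvall and Wennman [CW] prove edge universality for real-analytic potentials and edges without orthogonal polynomials. They use Paley–Wiener embeddings and a construction of peak polynomials.
- Hübner [H] obtains expansions for fixed weights under finite smoothness, adapting the foliation flow of Hedenmalm and Wennman [HW].

### What is new

The main contribution is the proof in Sections 2 and 3. Its tools are Green's formula, the mean value property and Montel's theorem. It treats both sides of $T$ and all $s$ together, and it quotes no estimate from the papers above. It also gives more: the restrictions $p+\alpha>1/2$ and "$p>0$ when $\ell=1$" both disappear.

Section 4 is not needed for Theorem 1. It reproves and sharpens the polynomial asymptotics of [SY, Theorem 1].

Several ideas have precedents. Extensions with small $\bar\partial$-derivative are Dyn'kin's device [D]. Stylianopoulos [St] used quasiconformal reflection for Bergman polynomials. Approximate polynomials and trial kernels appear in [HW] and [CW]. On $O$, the operator $E$ below is the classical Grunsky operator up to a change of variable, and Lemma 3 is a version of its compactness (see [BS, §3]).

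## 2. Three lemmas

We write $\|\cdot\|_2$ and $\|\cdot\|_{\mathbb D}$ for the unweighted $L^2$ norms on $\mathbb C$ and on the unit disk. Constants $C$ never depend on $N$ or $s$.

We use two forms of Green's formula, for $\psi\in C^1(\mathbb C)$ and a bounded domain $\Omega$ with $C^1$ boundary:
$$\int_\Omega\bar\partial\psi\,dA=\frac1{2i}\oint_{\partial\Omega}\psi\,dz,\qquad \int_\Omega\big(|\partial\psi|^2-|\bar\partial\psi|^2\big)\,dA=\frac1{2i}\oint_{\partial\Omega}\bar\psi\,d\psi .\tag{2}$$
The second follows for $C^1$ functions from the smooth case by approximation. By (H), $T$ is a $C^1$ curve.

### Extending the conformal map

**Lemma 1.** *The map $\Phi$ extends to a $C^1$ function on $\mathbb C$ with $|\Phi|<1$ in $D$. For some $r_1<1$, the extension maps $\{|\Phi|>r_1\}$ diffeomorphically onto $\{|w|>r_1\}$.*

*Proof.* For $\frac12<r<1$ put
$$\phi(re^{i\theta})=2\phi(e^{i\theta})-\phi\big((2-r)e^{i\theta}\big).$$
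The values and the $r$- and $\theta$-derivatives match at $r=1$, so this extension is $C^1$. Its Jacobian on the unit circle is $|\phi'|^2>0$, so it is a local diffeomorphism near the circle.

It is therefore a diffeomorphism on $\{|w|>r_0\}$ for some $r_0<1$. Otherwise there would be $w_k\ne w_k'$ with $\phi(w_k)=\phi(w_k')$, $|w_k|\to1$ and $\liminf|w'_k|\ge1$. Both sequences are bounded. Along a subsequence they have the same limit, since $\phi$ is injective on $\{|w|\ge1\}$. This contradicts local injectivity.

By injectivity, $\phi$ maps $\{r_0<|w|<1\}$ into $D$. Choose $r_1\in(r_0,1)$ and a smooth $\chi$ with $0\le\chi\le1$ that vanishes near $r_0$ and equals $1$ on $[r_1,\infty)$. Define $\Phi(\phi(w))=\chi(|w|)\,w$ for $|w|>r_0$, and $\Phi=0$ elsewhere. ∎

Fix such an extension. By continuity, $\bar\partial\Phi=0$ and $\partial\Phi=\Phi'$ on $\overline O$.

### Two exact identities

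Let $\langle\cdot,\cdot\rangle_\circ$ and $\|\cdot\|_\circ$ be the inner product and norm in the model case $D=\mathbb D$. For $f=\sum f_nw^n$ and $q=\sum q_nw^n$ in $\mathcal P_N$, polar coordinates give
$$\langle f,q\rangle_\circ=\sum_{n<N}\frac{f_n\bar q_n}{c_n},\qquad c_n=\Big(\frac{\pi}{n+1}+\frac{\pi}{s-n-1}\Big)^{-1}=\frac{n+1}\pi\Big(1-\frac{n+1}s\Big).$$
Note that $0<c_n\le n+1$, that $\|f\|_{\mathbb D}\le\|f\|_\circ$, and that $\|\cdot\|\le\|\cdot\|_2$.

For a polynomial $f$, define three functions on $\mathbb C$:
$$Uf=(f\circ\Phi)\,\partial\Phi,\qquad Ff=\text{the polynomial part of }Uf\text{ at }\infty,\qquad Ef=Ff-Uf .$$
These linear operators do not depend on $N$ or $s$. The Faber operator $F$ preserves degrees, so it is a bijection of $\mathcal P_N$.

**Lemma 2.** *For $f,q\in\mathcal P_N$,*
$$\langle Ff,Uq\rangle=\langle f,q\rangle_\circ,\tag{3}$$
$$\|Ef\|_2^2=\int_D|f\circ\Phi|^2\,|\bar\partial\Phi|^2\,dA.\tag{4}$$

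*Proof.* For (3) we may take $q=w^n$. Put $P=Ff$. In $\{|w|>1\}$, the Laurent series of $(P\circ\phi)\phi'$ is $f$ plus negative powers of $w$. Apply the first formula in (2) to $P\,\overline{\Phi}^{\,n+1}$, and use $\overline\Phi=1/\Phi$ on $T$:
$$\int_DP\,\overline{\Phi^n\partial\Phi}\,dA=\frac1{2i(n+1)}\oint_T\frac{P\,dz}{\Phi^{n+1}}=\frac1{2i(n+1)}\oint_{|w|=1}\frac{(P\circ\phi)\,\phi'}{w^{n+1}}\,dw=\frac{\pi f_n}{n+1}.$$
On $O$, the substitution $z=\phi(w)$ gives
$$\int_OP\,\overline{\Phi^n\Phi'}\,W\,dA=2\pi f_n\int_1^\infty r^{2n+1-2s}\,dr=\frac{\pi f_n}{s-n-1}.$$
This integral converges absolutely because $s>N$, and it is $0$ if $s=\infty$. The two contributions add up to $f_n/c_n$, which proves (3).

For (4), let $g$ be a primitive of $f$, and let $G$ be the polynomial part of $g\circ\Phi$ at $\infty$. Then $G'=Ff$, so $\psi=G-g\circ\Phi\in C^1(\mathbb C)$ satisfies
$$\partial\psi=Ef,\qquad\bar\partial\psi=-(f\circ\Phi)\,\bar\partial\Phi .$$
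Near $\infty$, $\psi$ is holomorphic and $O(1/z)$. Apply the second formula in (2) on $\{|z|<R\}$ and let $R\to\infty$. The boundary term tends to $0$, so $\|\partial\psi\|_2=\|\bar\partial\psi\|_2$. ∎

### The error operator is compact

**Lemma 3.**

(a) *For each $\varepsilon>0$ there is $r<1$ such that every polynomial $f$ satisfies*
$$\|Ef\|_2\le\varepsilon\|f\|_{\mathbb D}+C\max_{|w|\le r}|f(w)|.$$
*In particular, $\|Ef\|_2\le C\|f\|_{\mathbb D}$.*

(b) *There are numbers $\eta_N\to0$ such that $\|Ef\|_{L^2(B)}\le\eta_N\|f\|_{\mathbb D}$ for every polynomial $f$ and every disk $B$ of radius $1/N$.*

(c) *For $f\in\mathcal P_N$ we have $C^{-1}\|f\|_\circ\le\|Ff\|\le C\|f\|_\circ$.*

*Proof.* (a) Let $J$ be the Jacobian of $\Phi$. On $T$ we have $\bar\partial\Phi=0$ and $J>0$. So there is $r\in(r_1,1)$ with $|\bar\partial\Phi|^2\le\varepsilon^2J$ on $\{r<|\Phi|<1\}$. By a change of variables, this set contributes at most $\varepsilon^2\|f\|_{\mathbb D}^2$ to (4). The rest of $D$ contributes at most $\|\bar\partial\Phi\|_2^2\max_{|w|\le r}|f|^2$. For the last assertion, take $\varepsilon=1$ and bound the maximum by the mean value property.

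(b) By Montel's theorem, any sequence of polynomials in the unit ball of $L^2(\mathbb D)$ has a subsequence that converges locally uniformly in $\mathbb D$. By (a), applied to differences, $E$ maps this subsequence to a Cauchy sequence in $L^2(\mathbb C)$. Thus $\{Ef:\|f\|_{\mathbb D}\le1\}$ is relatively compact, and it has a finite $\varepsilon$-net for every $\varepsilon>0$. Each member of the net has $L^2$ norm below $\varepsilon$ on all sets of sufficiently small area. This gives (b).

(c) Put $x=\|Ff\|$ and $y=\|f\|_\circ$. By (3), $x^2-y^2=\langle Ff,Ef\rangle$. So $|x^2-y^2|\le Cxy$ by (a), and hence $|x-y|\le C\min(x,y)$. ∎

## 3. Proof of Theorem 1

All estimates in this section are uniform in $s\in(N,\infty]$, $z\in T$, $0\le n<N$, and bounded $a,b$. Put $u=z+a/N$ and $v=z+b/N$.

**Step 1: a model kernel.** Since $\Phi$ is $C^1$, with $\bar\partial\Phi(z)=0$ and $|\Phi(z)|=1$,
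$$\Phi(u)=\Phi(z)\exp\frac{\tau(a,z)+o(1)}N,\qquad \partial\Phi(u)=\Phi'(z)+o(1).\tag{5}$$
Hence $(\Phi^n\partial\Phi)(u)=\Phi(z)^n\Phi'(z)e^{n\tau(a,z)/N}+o(1)$. The main term is entire in $a$, so averaging it over a disk centred at $a$ does not change it. Therefore the mean $\mu_n(u)$ of $\Phi^n\partial\Phi$ over the disk $B_u$ with centre $u$ and radius $1/N$ satisfies
$$\mu_n(u)=\Phi(z)^n\Phi'(z)\,e^{n\tau(a,z)/N}+o(1).\tag{6}$$

Define
$$m_u(w)=\sum_{n<N}c_n\overline{\mu_n(u)}\,w^n .$$
Then $\langle f,m_u\rangle_\circ$ is the mean of $Uf$ over $B_u$, for every $f\in\mathcal P_N$. The $\mu_n(u)$ are bounded and $c_n\le n+1$. So $\|m_u\|_\circ\le CN$, and $|m_u(w)|\le C(1-|w|)^{-2}$ in $\mathbb D$. Lemma 3(a) and (c) now give
$$\|Em_u\|_2=o(N),\qquad\|Fm_u\|=O(N).\tag{7}$$

**Step 2: the model is close to the true kernel.** Let $P=Ff$ be any element of $\mathcal P_N$. The value $P(u)$ is the mean of $P=Uf+Ef$ over $B_u$. By Cauchy–Schwarz and Lemma 3(b) and (c), the mean of $Ef$ has modulus at most $N\eta_N\|f\|_{\mathbb D}=o(N)\|P\|$. Using (3) and then (7), we get
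$$\begin{aligned}P(u)&=\langle f,m_u\rangle_\circ+o(N)\|P\|\\&=\langle P,Um_u\rangle+o(N)\|P\|\\&=\langle P,Fm_u\rangle+o(N)\|P\|,\end{aligned}$$
uniformly in $P$. We also have $P(u)=\langle P,K_u\rangle$, where $K_u=K_{N,s}(\cdot,u)$. Taking $P=K_u-Fm_u$ yields
$$\|K_u-Fm_u\|=o(N).\tag{8}$$

**Step 3: a Riemann sum.** By (7), (8) and (3),
$$K_{N,s}(u,v)=\langle K_v,K_u\rangle=\langle Fm_v,Um_u\rangle+o(N^2)=\langle m_v,m_u\rangle_\circ+o(N^2).$$
By (6),
$$\langle m_v,m_u\rangle_\circ=\sum_{n<N}c_n\,\mu_n(u)\overline{\mu_n(v)}=\frac{|\Phi'(z)|^2}{\pi}\sum_{n<N}(n+1)\Big(1-\frac{n+1}s\Big)e^{n\lambda/N}+o(N^2).$$
After division by $N^2$, the last sum differs from the integral in (1) by $O(1/N)$, since the integrand has a uniformly bounded derivative. This proves (1).

**Step 4: the ratios.** Integration by parts gives
$$H_0(\lambda)=2\int_0^1te^{\lambda t}\,dt,\qquad H_1(\lambda)=6\int_0^1t(1-t)e^{\lambda t}\,dt.$$
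Consequently $H_\ell(0)=1$ and
$$\int_0^1t(1-\ell t)e^{\lambda t}\,dt=\frac{3-2\ell}6\,H_\ell(\lambda).$$
Since $|\Phi'|$ is bounded below on $T$, dividing (1) by its case $a=b=0$ gives (i).

Finally, $W(z)=1$, and (5) gives
$$\sqrt{W(u)}=\max(1,|\Phi(u)|)^{-s}=\exp\Big(-\frac sN\big(\operatorname{Re}\tau(a,z)+o(1)\big)_+\Big),$$
with the convention $\infty\cdot0=0$. If $\ell>0$, this tends uniformly to $\omega(a,z)$, which proves (ii). If $\ell=0$, it equals $1$ for large $N$ on $\{\operatorname{Re}\tau(a,z)\le-\delta\}$, and it tends uniformly to $0$ on $\{\operatorname{Re}\tau(a,z)\ge\delta\}$. Since $W\le1$ everywhere, (iii) follows. ∎

## 4. Complement: the orthogonal polynomials

**Theorem 2.** *Let $T$ be of class $C^{p+1,\alpha}$, with $\beta=p+\alpha\ge\frac12$, and put $\delta_n=(n+1)^{-\beta}$. As $n\to\infty$, uniformly for $s\in(n+1,\infty]$,*
$$\varkappa_{n,s}=\sqrt{c_n}\,\Phi'(\infty)^{n+1}\big(1+O(\delta_n^2)\big),\qquad \pi_{n,s}=\sqrt{c_n}\,\Phi^n\Phi'\,\big(1+O(\delta_n)\big)\ \text{ uniformly on }\overline O.$$
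*If $\phi$ continues univalently to $\{|w|>\rho_0\}$ with $\rho_0<1$, the same holds with $\delta_n=\rho^n$ for any $\rho\in(\rho_0,1)$.*

This contains [SY, Theorem 1]. For non-analytic curves, the error there in the second formula is $n^{-\beta}\log n$, $n^{-2\alpha}$ or $n^{1-2\alpha}$, depending on $p$ and on $\limsup n/s$. Each of these is larger than $n^{-\beta}$ in its range. The case $p=0$, $\limsup n/s=1$ is left open there.

*Proof.* **Step 1: a flatter extension.** In the proof of Lemma 1, replace the extension of $\phi$ by
$$\phi(w)=\sum_{k=0}^{p+1}\frac{\phi^{(k)}(w^*)}{k!}(w-w^*)^k,\qquad w^*=1/\bar w,\quad\tfrac12<|w|<1 .$$
Since $\phi^{(p+1)}$ is $\alpha$-Hölder, Cauchy's estimate gives $|\phi^{(p+2)}(w^*)|\le C(1-|w|)^{\alpha-1}$. The $\bar\partial$-derivative of the sum telescopes:
$$\bar\partial\phi(w)=-\frac{\phi^{(p+2)}(w^*)\,(w-w^*)^{p+1}}{(p+1)!\;\bar w^2}=O\big((1-|w|)^\beta\big).$$
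Also $\partial\phi$ tends to $\phi'$ at the circle. So the extension is $C^1$, and the rest of the proof of Lemma 1 applies. The resulting map satisfies $|\bar\partial\Phi|\le C(1-|\Phi|)^\beta$ on the collar $\{r_1<|\Phi|<1\}$.

In the analytic case, use the univalent continuation instead and take $\rho_0<r_0<r_1<\rho$. Then $\bar\partial\Phi=0$ on the collar.

**Step 2: bounds for $E$.** We claim that
$$\|Ef\|_2^2\le C\sum_j\frac{\delta_j^2}{j+1}|f_j|^2,\qquad\quad |Ew^j|\le C\delta_j\ \text{ on }\overline O.\tag{9}$$
In (4), the collar contributes at most $C\int_{\mathbb D}|f|^2(1-|w|)^{2\beta}dA$, or nothing in the analytic case. The rest of $D$ contributes at most $C\big(\sum|f_j|r_1^j\big)^2$. Polar coordinates for the first term and Cauchy–Schwarz for the second give the first bound.

For the second bound, apply the Cauchy–Pompeiu formula to the function $\psi$ in the proof of Lemma 2, with $f=w^j$, and differentiate:
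$$(Ew^j)(z)=\frac1\pi\int_D\frac{\Phi(t)^j\,\bar\partial\Phi(t)}{(z-t)^2}\,dA(t),\qquad z\in O .$$
The compact set $\{|\Phi|\le r_1\}\subset D$ contributes $O(r_1^j)$, which settles the analytic case. On the collar, use $|\Phi(z)-\Phi(t)|\le C|z-t|$, which holds because $\Phi$ has bounded gradient, together with
$$\int_0^{2\pi}\frac{d\theta}{|\Phi(z)-re^{i\theta}|^2}=\frac{2\pi}{|\Phi(z)|^2-r^2}\le\frac{2\pi}{1-r}.$$
The collar thus contributes at most $C\int_0^1r^j(1-r)^{\beta-1}dr\le C\delta_j$. The bound extends to $\overline O$ by continuity.

**Step 3: a Gram identity.** Let $g'=f$. Apply the second formula in (2) to $g\circ\Phi$ on $D$ and to $g$ on $\mathbb D$. The boundary integrals agree, so (4) gives $\int_D|Uf|^2dA=\|f\|_{\mathbb D}^2+\|Ef\|_2^2$. Changing variables on $O$, we obtain
$$\|Uf\|^2=\|f\|_\circ^2+\|Ef\|_2^2.$$
Expanding $\|Ef\|^2=\|Ff-Uf\|^2$ by (3) then gives
$$\|f\|_\circ^2-\|Ff\|^2=\int_{\mathbb C}|Ef|^2(1-W)\,dA .$$
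This identity also appears in [SY], and for $s=\infty$ in [Su]. By polarization and Cauchy–Schwarz,
$$\big|\langle f,q\rangle_\circ-\langle Ff,Fq\rangle\big|\le\|Ef\|_2\,\|Eq\|_2\qquad(f,q\in\mathcal P_N).\tag{10}$$

**Step 4: the asymptotics.** Take $N=n+1$. Choose $h\in\mathcal P_n$ so that $P=Ff$, with $f=w^n+h$, is orthogonal to $\mathcal P_n$. Then $\pi_{n,s}=P/\|P\|$, and $P$ has leading coefficient $\Phi'(\infty)^{n+1}$.

Since $\langle w^n,h\rangle_\circ=0$, (10) and Lemma 3 give
$$\|Fh\|^2=-\langle Fw^n,Fh\rangle\le\|Ew^n\|_2\|Eh\|_2\le C\|Ew^n\|_2\|Fh\|.$$
By (9) and Lemma 3, both $\|Fh\|$ and $\|Ef\|_2$ are therefore $O(\delta_n/\sqrt n)$. By (10) and $c_n\le n+1$,
$$\|P\|^2=\|Fw^n\|^2-\|Fh\|^2=c_n^{-1}+O(\delta_n^2/n)=c_n^{-1}\big(1+O(\delta_n^2)\big).$$
This proves the formula for $\varkappa_{n,s}$.

Now fix $z\in\overline O$ and put $q(w)=\sum_{j<n}c_j\overline{(Fw^j)(z)}\,w^j$. By (9), $|(Fw^j)(z)|\le C|\Phi(z)|^n$ for $j<n$. Since $(j+1)\delta_j^2$ is bounded, (9) also gives $\|Eq\|_2\le C\sqrt n\,|\Phi(z)|^n$. We have $(Fh)(z)=\langle f,q\rangle_\circ$ and $\langle Ff,Fq\rangle=0$. So (10) yields
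$$|(Fh)(z)|\le\|Ef\|_2\|Eq\|_2\le C\delta_n|\Phi(z)|^n .$$
On $\overline O$ we have $|\Phi|\ge1$, and $|\Phi'|$ is bounded below. Hence
$$P=\Phi^n\Phi'+Ew^n+Fh=\Phi^n\Phi'\,\big(1+O(\delta_n)\big)$$
there. Dividing by $\|P\|$ completes the proof. ∎
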